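# Pseudo-Fermionization of One-Dimensional Lattice Anyons at Arbitrary Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchange statistics can keep particles apart without any force between them. For one-dimensional (1D) lattice anyons, this pseudo-fermionization has been observed with two atoms, while its many-body form has rested on numerics and effective theories. We prove it for the anyon-Hubbard model at every statistical phase $\theta\neq0$ and every on-site interaction $U\ge0$, including $U=0$. As the density tends to zero, the density profile, pair correlations and local reduced states of every ground state approach those of the Fermi sea. The convergence is uniform in the particle number and holds up to the walls, which establishes Friedel oscillations in arbitrarily long chains. We also determine the leading $\theta$-dependent terms of the energy and of the double occupancy. The proof combines an exact reduction to two particles with an inequality that controls the chiral binding mechanism.

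---

In the anyon-Hubbard model (AHM), fractional statistics is encoded in a tunneling phase that depends on the site occupation [1]. Any number of particles may share a site, so the model has no built-in Pauli principle. Sträter, Srivastava and Eckardt nevertheless predicted that its density profile develops the Friedel oscillations of a Fermi gas [2]. After the model was realized in a driven optical lattice [3], Bakkali-Hassani *et al.* observed this effect, and the accompanying loss of double occupancy, for two atoms on five sites [4].

For more particles, the evidence comes from exact diagonalization [2], the two-body scattering length [5], and density-matrix renormalization combined with low-energy theories [6,7]. Recent work treats three- and four-body bound states [8] and integrable cases [9]. The closest rigorous result is due to Agerskov, Reuvers and Solovej [10]. They derived the dilute energy density $\frac{\pi^2}{3}\rho^3(1+2a\rho+\dots)$ of continuum bosons with a nonnegative pair potential, and of continuum anyons unitarily equivalent to them.

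That result does not cover the AHM. At $U=0$ the repulsion arises entirely from interference, and it disappears if the wave function is replaced by its modulus. The same phases also bind particles at finite center-of-mass momentum [4,8]. A many-body proof must show that such pairs and clusters do not take over the ground state. We give this proof below, for local observables as well as for the energy.

We consider $N$ particles on an open chain of $L$ sites, with unit tunneling amplitude:

$$
H=-\sum_{x=1}^{L-1}\big(b_{x+1}^\dagger e^{-i\theta n_{x+1}}b_x+\text{h.c.}\big)+\frac U2\sum_{x=1}^L n_x(n_x-1). \tag{1}
$$

Occupations are unrestricted. The parameters $\theta\in[-\pi,\pi]$ and $U\ge0$ are fixed and not both zero. We write $\rho=N/(L+1)$, $k=\pi\rho$ and $\Gamma_{xy}=\langle b_x^\dagger b_y^\dagger b_yb_x\rangle$. The lowest eigenvalue of $H+2N$ is $E_N$.

## Friedel oscillations in long chains

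The reference state is the Fermi sea $\Phi$, viewed as a state of hard-core bosons [11]. With $k_p=\pi p/(L+1)$ and $\varepsilon_p=2-2\cos k_p$, its energy and fermionic correlation matrix are

$$
E^F=\sum_{p=1}^N\varepsilon_p,\qquad \gamma_{xy}=\frac{2}{L+1}\sum_{p=1}^N\sin(k_px)\sin(k_py).
$$

Let $\varrho_B$ and $\varrho_B^F$ be the reduced density matrices of a ground state of (1) and of $\Phi$ on an interval $B$.

**Theorem 1.** *Fix $D>0$. As $\rho\to0$,*

$$
\max_x|\langle n_x\rangle-\gamma_{xx}|=o(\rho), \tag{2}
$$

$$
\|\varrho_B-\varrho_B^F\|_1=o(1), \tag{3}
$$

$$
\sum_{x,y\in B}\big|\Gamma_{xy}-\gamma_{xx}\gamma_{yy}+\gamma_{xy}^2\big|=o(1). \tag{4}
$$

*The errors are uniform in $N\ge1$, in the choice of ground state, and over all intervals $B$ of at most $D/\rho$ sites.*

Uniformity allows the thermodynamic limit to be taken first. Next to a wall, Eq. (2) then gives

$$
\langle n_x\rangle=\rho\Big[1-\frac{\sin 2kx}{2kx}\Big]+o(\rho).
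$$

Any nonzero statistical phase therefore produces the full fermionic oscillation in a sufficiently dilute gas. Equation (3) extends this to the full counting statistics of microscope snapshots.

The proof starts from a property of the configuration space. If some particles are held fixed, the phases they impose on the others can be gauged away. The one- and two-particle amplitudes of the ground state then obey inequalities that involve only the chemical potential. These yield local bounds independent of $N$, and stability against adding or removing a particle identifies the local state.

## Energy and suppression of double occupancy

The statistical phase reappears at the next order. At relative distance $m$, the zero-energy two-body solution has amplitude $h_m=m-a$ for $m\ge1$ and $h_0$ for $m=0$, where

$$
a=-\frac{4\cos^2(\theta/2)}{U+4\sin^2(\theta/2)},\qquad h_0=\frac{4\cos(\theta/2)}{U+4\sin^2(\theta/2)}. \tag{5}
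$$

Up to normalization, $a$ is the known scattering length [5]; the expression quoted in [4] equals $a/4$. Define

$$
G_m=\sum_x\Gamma_{x,x+m},\qquad \mathcal C=\frac{N-1}{L+1}\,E^F .
$$

**Theorem 2.** *As $\rho\to0$, uniformly in $N\ge2$ and in the choice of ground state,*

$$
E_N=E^F+\big(2a+o(1)\big)\,\mathcal C, \tag{6}
$$

*and, for each fixed $m\ge0$,*

$$
G_m=\big(h_m^2+o(1)\big)\,\mathcal C. \tag{7}
$$

For a long chain with purely statistical interactions, $U=0$, this reads

$$
\frac{\langle H\rangle}{L}=-\frac2\pi\sin\pi\rho-\frac{2\pi^2}{3}\cot^2\!\Big(\frac\theta2\Big)\rho^4+o(\rho^4),
$$

$$
\frac1N\sum_x\langle n_x(n_x-1)\rangle=\frac{\pi^2}{3}\,\frac{\cos^2(\theta/2)}{\sin^4(\theta/2)}\,\rho^3+o(\rho^3).
$$

The second formula is the dilute many-body counterpart of the doublon suppression measured in [4].

Chiral binding does not alter these coefficients because of a balance between two kinetic terms. A neighboring pair with center-of-mass quasimomentum $q$ gains at most $2|\sin(q/2)|$ from the tunneling phase, relative to a pair at rest. Continuing its wave function to larger separations costs at least as much. Section III of the Supplemental Material makes this precise.

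## Conclusion and perspectives

We have extended pseudo-fermionization from two particles to any number. The range of couplings is the largest possible. At $\theta=U=0$ the particles are free bosons. For $U<0$, comparison with the state that has all particles on one site gives $G_0\ge N(N-1)-4N/|U|$, which contradicts (4) and (7) at large $N$.

The theorems give no rate of convergence, and they do not determine the long-distance Luttinger exponent at fixed density [7]. They also leave open the crossover $\theta^2\sim\rho$ and the dynamics of chiral clusters. The reduction in Lemma 1 holds at every density and may be useful for the crossover.

---

# Supplemental Material

## I. Generalities on the many-body problem

### Configuration space

We add an auxiliary repulsion $V\ge0$ and study

$$
K=\sum_{x=0}^L D_x^\dagger D_x+\frac U2\sum_x n_x(n_x-1)+V\sum_x n_xn_{x+1},\qquad D_x=e^{i\theta n_{x+1}}b_{x+1}-b_x,
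$$

with $b_0=b_{L+1}=0$. At $V=0$ this is $H+2N$. From now on $\psi$ is a normalized ground state of $K$, its energy is $E_N$, and $\mu_N=E_N-E_{N-1}$. The density is small. Constants $C,c>0$ never depend on $N$ or $L$, and in Sections I and III they do not depend on $V$.

Extend $\psi$ by zero to a symmetric function of $X=(x_1,\dots,x_N)\in\mathbb Z^N$. Its energy is

$$
\sum_{X,i}\big|e^{i\theta m_i(X)}\psi(X+e_i)-\psi(X)\big|^2+\sum_X\sum_{i<j}v(x_i-x_j)|\psi(X)|^2. \tag{S1}
$$

Here $m_i(X)=\#\{j:x_j=x_i+1\}$, $v(0)=U$, $v(\pm1)=V$, and $v=0$ otherwise. This form defines an operator $K_N$ on all of $\ell^2(\mathbb Z^N)$. For real $\chi$, expanding each link term gives the localization bound

$$
\langle\chi\phi,K_N\chi\phi\rangle\le\operatorname{Re}\langle\chi^2\phi,K_N\phi\rangle+\frac12\sum_X|\phi(X)|^2\sum_{X'\sim X}\big(\chi(X)-\chi(X')\big)^2, \tag{S2}
$$

where $X'\sim X$ denotes nearest neighbors.

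### Removing and adding particles

The first lemma is an anyonic version of the Schrödinger inequalities of [12].

**Lemma 1.** *Let $r\in\{1,2\}$ and $r\le N$. There is a symmetric, Hilbert-space-valued function $\phi$ on $\mathbb Z^r$ such that, for every weight $w\ge0$,*

$$
\operatorname{Re}\langle w\phi,K_r\phi\rangle\le(E_N-E_{N-r})\langle\phi,w\phi\rangle. \tag{S3}
$$

*For $r=1$, $|\phi(x)|^2=\langle n_x\rangle$ and $|\phi(x+1)-\phi(x)|^2=\langle D_x^\dagger D_x\rangle$. For $r=2$, $|\phi(x,y)|^2=\Gamma_{xy}$.*

*Proof.* Regard

$$
\phi=\sqrt{\frac{N!}{(N-r)!}}\;e^{i\theta\,\#\{(i,j):\,i\le r<j,\ x_j\le x_i\}}\,\psi
$$

as a function of $x_1,\dots,x_r$ with values in $\ell^2(\mathbb Z^{N-r})$. When $x_i$ increases by one, the count in the exponent increases by the number of remaining particles on the new site. The terms of (S1) that move the first $r$ particles, together with their mutual interaction, therefore become $K_r$ acting on $\phi$.

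Now fix $x_1,\dots,x_r$. The same transformation, with the two groups exchanged, turns the terms of the remaining particles into $K_{N-r}$. It preserves their symmetry and their support in the chain, so these terms are bounded below by $E_{N-r}$. They commute with $w$, and the interaction between the groups is nonnegative. Inserting these facts into $\langle w\psi,(K_N-E_N)\psi\rangle=0$ gives (S3). ∎

**Lemma 2.** $0\le\mu_N\le Ck^2$.

*Proof.* The lower bound is (S3) with $w=1$.

For the upper bound, let $\psi'$ be a ground state of $N-1$ particles and let $R=\lfloor1/(16\rho)\rfloor$. Let $d$ be the distance from $y$ to the union of the sites in $X$ and the complement of the chain. Put

$$
\Psi(X,y)=\chi_y(X)\psi'(X),\qquad \chi_y(X)=\min\{1,(d-1)_+/R\}.
$$

At most $3NR$ sites of the chain have $d\le R$, so $\|\Psi\|^2\ge L/2$. Since $\Psi$ vanishes for $d\le1$, no phase or interaction involving $y$ contributes to (S1). Each particle or wall affects $\chi_y$ at $O(R)$ values of $y$, with gradients at most $1/R$. By (S2), the Rayleigh quotient of $\Psi$ is at most $E_{N-1}+CN/(RL)\le E_{N-1}+Ck^2$.

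To restore the symmetry, split $\Psi$ according to the number of particles to the left of $y$. No link joins the supports of different pieces, so one piece has a Rayleigh quotient no larger than that of $\Psi$. The $N$ relabeled copies of this piece also have disjoint supports with no links between them. Their sum is symmetric and has the same quotient. ∎

### Local statistical repulsion

Write $N_B=\sum_{x\in B}n_x$. As in the local exclusion estimates for planar anyons [13], we extract a repulsion from the statistical flux.

**Lemma 3.** *For every interval $B\subset\mathbb Z$ of $\ell=\lceil1/k\rceil$ sites,*

$$
\langle N_B^2\rangle\le C,\qquad\sum_{x\in B}\big(\langle D_x^\dagger D_x\rangle+\Gamma_{xx}+\Gamma_{x,x+1}\big)\le Ck^2.
$$

*Proof.* Let $g$ be any vector-valued function in $\ell^2(\mathbb Z^2)$. The plaquette with corners $(x-1,x)$, $(x,x)$, $(x,x+1)$, $(x-1,x+1)$ carries flux $\theta$. Hence $|1-e^{i\theta}|\,|g(x,x)|$ is at most the sum of the norms of its four link differences in (S1). These plaquettes share no links, so

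$$
\langle g,K_2g\rangle\ge\big(\sin^2(\theta/2)+U\big)\sum_x|g(x,x)|^2 .
$$

Following the links from $(x,x)$ to $(x,x+m)$ and using Cauchy–Schwarz gives

$$
\sum_x|g(x,x+m)|^2\le C(m+1)\langle g,K_2g\rangle .
$$

Let $S$ be the maximum of $\langle N_B^2\rangle$ over intervals of length $\ell$. Choose a cutoff $0\le\chi\le1$ that equals one within distance $\ell$ of $B$, has gradient at most $C/\ell$, and is supported on $5\ell$ sites. Apply (S2), (S3) and Lemma 2 to $g(x,y)=\chi(x)\chi(y)\phi(x,y)$. This gives

$$
\sum_{x\in B}\Gamma_{x,x+m}\le C(m+1)k^2S,\qquad0\le m\le\ell. \tag{S4}
$$

Divide $B$ into $p\le\ell$ nearly equal intervals $B_i$. Since $N_B^2\le p\sum_iN_{B_i}^2$, Eq. (S4) implies

$$
S\le p\sqrt S+Cp(\ell/p)^2k^2S\le p\sqrt S+C'S/p .
$$

A fixed $p\ge2C'$ yields $S\le4p^2$. The bounds on $\Gamma$ follow from (S4). The bound on $D_x^\dagger D_x$ follows from (S2) and (S3) with $r=1$ and the same cutoff. ∎

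## II. Convergence to the Fermi sea

We prove Theorem 1 for every fixed $V\ge0$.

### Fermions from site parities

On the full bosonic Fock space define

$$
c_x=(-1)^{\sum_{y<x}n_y}\sum_{p\ge0}|2p\rangle\langle2p+1|_x,\qquad c_0=c_{L+1}=0.
$$

For $1\le x\le L$ these operators obey the canonical anticommutation relations exactly, and $n_x':=c_x^\dagger c_x=n_x\bmod2$. Let $T$ be the positive discrete Dirichlet Laplacian, and write

$$
K=K^F+\sum_{x=0}^LW_x,\qquad K^F=\sum_{x=0}^L(c_{x+1}-c_x)^\dagger(c_{x+1}-c_x)=\sum_{x,y}T_{xy}c_x^\dagger c_y .
$$

The remainder $W_x$ acts on the sites $x,x+1$ and conserves $\nu_x=n_x+n_{x+1}$. It vanishes when $\nu_x\le1$. With $Q_x$ the projector onto $\nu_x\ge2$,

$$
|\langle\eta,W_x\eta'\rangle|\le C\|\nu_xQ_x\eta\|\,\|\nu_xQ_x\eta'\|. \tag{S5}
$$

On an interior bond, let $1-\Pi_x$ project onto the span of $|00\rangle$ and $|10\rangle+|01\rangle$. This space is invariant under $\bar c_x=(c_x+c_{x+1})/\sqrt2$ and its adjoint, so both commute with $\Pi_x$. On the two boundary bonds, let $1-\Pi_x$ project onto the vacuum. In all cases $Q_x\le\Pi_x$, and $c_{x+1}-c_x$ annihilates the range of $1-\Pi_x$.

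Checking the sectors $\nu_x\le1$ and $\nu_x\ge2$ separately gives $\nu_x^2\Pi_x\le D_x^\dagger D_x+2\nu_x(\nu_x-1)$. Put $p_x=\|\nu_x\Pi_x\psi\|$ and $z_x=\|\nu_x\psi\|$. By Lemma 3, on any interval of length $O(1/k)$,

$$
\sum p_x^2\le Ck^2,\qquad\sum z_x^2\le C,\qquad\sum\|(c_{x+1}-c_x)\psi\|^2\le Ck^2. \tag{S6}
$$

### Local stability

Take any sequence of ground states with $\rho\to0$, each with a marked site. It suffices to prove (2)–(4) near the marked site along a subsequence.

We may assume that $N$ is constant or tends to infinity. Use the coordinate $\xi=k(x-x_0)$. Here $x_0$ is a wall if the marked site stays within $O(1/k)$ of it, and is the marked site otherwise. Along a subsequence the chain converges to an interval $I$, which is a segment of length $\pi N$, a half-line, or $\mathbb R$.

Let $F$ be smooth on $\bar I$, with bounded support, and zero at finite endpoints. Put $f_x=\sqrt k\,F(\xi)$ and $c(f)=\sum_x\bar f_xc_x$.

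**Lemma 4.** *For $A=c(f)$ and for $A=c(f)^\dagger$,*

$$
\sum_x|\langle A\psi,[W_x,A]\psi\rangle|\le C_Fk^{5/2}.
$$

*Proof.* Only $O(1/k)$ bonds contribute. For each of them write $A=\alpha_x\bar c_x^{\#}+A_x'+A_x''$, where $\#$ denotes the operator or its adjoint, and:

- $|\alpha_x|\le Ck^{1/2}$, with $\alpha_x=0$ on boundary bonds;
- $A_x'$ is a combination of $c_x^\#$ and $c_{x+1}^\#$ with coefficients $O(k^{3/2})$;
- $A_x''$ is bounded and commutes with $W_x$, $\nu_x$ and $\Pi_x$.

At a wall this uses the vanishing of $F$. Since $\bar c_x^\#$ commutes with $\Pi_x$,

$$
p_x':=\|\nu_x\Pi_xA\psi\|\le C(p_x+k^{3/2}),\qquad z_x':=\|\nu_xA\psi\|\le C(z_x+k^{1/2}).
$$

Thus $p'$ and $z'$ also satisfy (S6). Moreover, $\|\nu_xQ_x(A_x')^\#\eta\|\le Ck^{3/2}\|\nu_x\eta\|$ for every $\eta$. Equation (S5) now gives

$$
|\langle A\psi,[W_x,A]\psi\rangle|\le Ck^{1/2}p_x'p_x+Ck^{3/2}(p_x'z_x+z_x'p_x).
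$$

Summing with Cauchy–Schwarz proves the claim. ∎

Define $0\le g\le1$ by $\langle f',gf\rangle=\langle c(f)^\dagger c(f')\rangle$. The variational principle gives

$$
\langle A\psi,[K,A]\psi\rangle\ge(E_{N\mp1}-E_N)\|A\psi\|^2,
$$

with the upper sign for $A=c(f)$. Since $[K^F,c(f)]=-c(Tf)$, Lemma 4 yields

$$
\begin{aligned}
\operatorname{Re}\langle f,g(T-\mu_N)f\rangle&\le Ck^{5/2},\\
\operatorname{Re}\langle f,(1-g)(T-\mu_{N+1})f\rangle&\ge-Ck^{5/2}.
\end{aligned}\tag{S7}
$$

### Identification of the limit

Stability inequalities of this kind are known to determine free-fermion ground states; compare [14]. We give the argument needed here.

By (S6), the functions $\xi\mapsto c_x\psi/\sqrt k$ are uniformly bounded and uniformly Hölder continuous with exponent $1/2$. Along a subsequence, $g_{xy}/k$ therefore converges locally uniformly to the continuous kernel of an operator $0\le g_\infty\le1$ on $L^2(I)$. By Lemma 2 we may also assume $\mu_N/k^2\to m_-$ and $\mu_{N+1}/k^2\to m_+$.

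Divide (S7) by $k^2$ and pass to the limit. The errors vanish, and $T/k^2$ becomes the Dirichlet operator $T_\infty=-d^2/d\xi^2$. Our test functions form a core for $T_\infty$, so the limiting inequalities hold on its domain.

Let $F$ have bounded spectral support in $\{T_\infty>m_-\}$, and put $F_t=e^{-t(T_\infty-m_-)}F$. The first inequality says that $\langle F_t,g_\infty F_t\rangle$ is nondecreasing. It tends to zero, so $g_\infty F=0$. The same argument applies to $1-g_\infty$ below $m_+$. Hence

$$
\mathbf 1(T_\infty<m_+)\le g_\infty\le\mathbf 1(T_\infty\le m_-). \tag{S8}
$$

We fix $m_\pm$ by counting particles. Lemma 3 gives $0\le\langle n_x\rangle-g_{xx}\le\Gamma_{xx}\le Ck^2$ and $\operatorname{Tr}g=N(1-O(k^2))$.

- If $N$ is constant, $T_\infty$ has eigenvalues $(p/N)^2$ and $\operatorname{Tr}g_\infty=N$. Thus $m_-\ge1$ and $m_+\le(1+1/N)^2$.
- If $N\to\infty$, apply (S8) at any sequence of sites whose rescaled distance from the walls diverges. The limit points of $g_{xx}/k$ lie in $[\sqrt{m_+}/\pi,\sqrt{m_-}/\pi]$. This quantity is uniformly bounded, and its average over the chain tends to $1/\pi$. Thus $m_+\le1\le m_-$.

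For every dilute sequence we have shown

$$
\limsup\mu_{N+1}/\varepsilon_{N+1}\le1\le\liminf\mu_N/\varepsilon_N .
$$

Apply this also with $N-1$ and $N+1$ in place of $N$, noting that $\mu_1=\varepsilon_1$. Both ratios then tend to one, and (S8) forces

$$
g_\infty=P:=\mathbf 1(T_\infty\le1).
$$

The explicit kernel $\gamma_{xy}/k$ has the same limit. This proves (2).

### Reduced states and pair correlations

Enlarge $B$ if necessary so that $k|B|$ is bounded below, and assume that its rescaled endpoints converge. Let $e_j$ be the Neumann modes of $B$. Their eigenvalues are at least $c(j-1)^2k^2$. By (S6), the expected number of fermions in modes $j>\Lambda$ is at most $C/\Lambda^2$. By Lemma 3, the probability of a multiply occupied site in $B$ is $O(k^2)$. Up to a trace-norm error $O(\Lambda^{-1}+k)$, the state $\varrho_B$ is therefore determined by the first $\Lambda$ modes.

Each of these modes is, up to an arbitrarily small $\ell^2$ error, a sum $f^-+f^+$ of sampled test functions that approximate elements of $\operatorname{Ran}P$ and $\operatorname{Ran}(1-P)$. Since $g_\infty=P$, the norms $\|c(f^-)^\dagger\psi\|$ and $\|c(f^+)\psi\|$ are then arbitrarily small. Anticommuting these operators to the right, and their adjoints to the left, gives Wick's rule with covariance $P$ in the limit. The same reasoning applies to $\Phi$. Letting $\Lambda\to\infty$ proves (3).

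Let $N_B'=\sum_{x\in B}n_x'$. The Neumann energy of $n\ge1$ fermions is at least $ck^2(n-1)^3$, so $\langle N_B'^3\rangle\le C$ in both states. This uniform integrability and (3) prove (4) for the correlations of the parities $n_x'$.

Restoring the true occupations adds nonnegative terms whose sum is at most $2\langle(N_B-N_B')N_B\rangle$. This tends to zero, because $\langle N_B^2\rangle\le C$ and

$$
\langle(N_B-N_B')^2\rangle\le2|B|\sum_{x\in B}\Gamma_{xx}\le Ck .
$$

Theorem 1 follows. ∎

## III. The pair problem inside the many-body ground state

### Relative coordinates

From here on $N\ge2$. For general $V$, set

$$
\lambda=\frac{4\cos^2(\theta/2)}{4+U}<1,\qquad h_1=\frac1{1-\lambda+V/2},\qquad a(V)=1-h_1,
$$

and $h_m=m-a(V)$ for $m\ge1$. At $V=0$ this agrees with (5).

Take $\phi$ from Lemma 1 with $r=2$. As in the two-body analysis of [4], write

$$
\phi(x,x+m)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq(x+m/2)}\phi_m(q),
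$$

and replace $\phi_0$ by $e^{i\theta/2}\phi_0$. Double bars and the symbol $\int$ refer to the measure $dq/2\pi$, so $\|\phi_m\|^2=G_m$. With $t=2\cos(q/2)$ and $t_0=2\cos((q+\theta)/2)$,

$$
\begin{aligned}
(K_2\phi)_0&=(4+U)\phi_0-2t_0\phi_1,\\
(K_2\phi)_1&=(4+V)\phi_1-t_0\phi_0-t\phi_2,\\
(K_2\phi)_m&=4\phi_m-t(\phi_{m-1}+\phi_{m+1}),\qquad m\ge2 .
\end{aligned}
$$

Put $s=|\sin(q/2)|$ and $\tau=2t_0/(4+U)$. For $m\ge1$ define $f_m=\phi_m/h_m$ and

$$
\beta_m=|f_m|^2+|f_{m+1}|^2-t\operatorname{Re}\langle f_m,f_{m+1}\rangle .
$$

Since $t=2\sqrt{(1-s)(1+s)}$,

$$
\beta_m\ge s\big(|f_m|^2-|f_{m+1}|^2\big),\qquad\beta_m=\big|f_{m+1}-\tfrac t2f_m\big|^2+s^2|f_m|^2. \tag{S9}
$$

### Control of the chiral term

In (S3) choose a weight that depends only on the distance $m$: $w_0=1/h_1$, $w_m=1/h_m$ for $1\le m\le M$, and $w_m=0$ beyond. Complete the square in $\phi_0$ and use $(4+V-2\lambda)h_1=2h_2$. At each $q$, the integrand of $\frac12\operatorname{Re}\langle w\phi,K_2\phi\rangle$ equals

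$$
\begin{aligned}
&\frac{4+U}{2h_1}|\phi_0-\tau\phi_1|^2+(1-h_1\zeta)|f_1|^2+\sum_{m=1}^{M-1}(h_m+h_{m+1})\beta_m\\
&\qquad+h_{M+1}\beta_M+h_M|f_M|^2-h_{M+1}|f_{M+1}|^2 .
\end{aligned}\tag{S10}
$$

The chiral term is

$$
\zeta=\frac{4\,[\cos(q+\theta)-\cos\theta]}{4+U}\le2s .
$$

Now $h_m+h_{m+1}\ge2h_1+1$. The part $2h_1$ compensates the chiral term, because (S9) telescopes:

$$
-h_1\zeta|f_1|^2+2h_1\sum_{m=1}^{M-1}\beta_m+h_{M+1}\beta_M\ge(h_{M+1}s^2-2h_1s)|f_M|^2\ge-\frac{h_1^2}{h_{M+1}}|f_M|^2 .
$$

Introduce $y_m=G_m/h_m$ for $m\ge1$, $\delta_M=h_1^2/(h_Mh_{M+1})$, and the nonnegative remainder

$$
\mathcal S_M=\frac1{h_1}\|\phi_0-\tau\phi_1\|^2+\sum_{m=1}^{M-1}\int\beta_m .
$$

On the right of (S3), use $E_N-E_{N-2}\le Ck^2\le1$ and $G_0/2\le\|\phi_0-\tau\phi_1\|^2+G_1$, which holds since $|\tau|\le1$. Integrating (S10) gives, for every $M\ge1$,

$$
\frac{G_1}{h_1^2}+\mathcal S_M\le y_{M+1}-(1-\delta_M)y_M+Ck^2\sum_{m=1}^My_m . \tag{S11}
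$$

**Lemma 5.** *For $R$ large and $kR$ small, with thresholds independent of $V$,*

$$
\frac{G_1}{h_1^2}+\mathcal S_{\lceil\sqrt R\rceil}\le\big(1+CR^{-1/2}+Ck^2R^2\big)\frac{G_R}{R^2}. \tag{S12}
$$

*Proof.* The numbers $\delta_M<1$ are summable and are largest at $V=0$, so $\prod_M(1-\delta_M)\ge c$. Let $y_*=\max_{m\le R}y_m$. Dropping the left side of (S11) and iterating gives $y_R\ge cy_*-Ck^2R^2y_*$. Hence $y_*\le Cy_R$.

Now sum (S11) over $\lceil\sqrt R\rceil\le M<R$. The differences telescope, the sum of the $\delta_M$ is $O(R^{-1/2})$, and $\mathcal S_M$ increases with $M$. Dividing by $R-\lceil\sqrt R\rceil$ and using $h_R\ge R-1$ gives (S12). ∎

## IV. Energy and short-distance correlations

### Estimates for the Fermi sea

In a product of annihilation operators acting on $\Phi$, each $c_x$ can be replaced by its projection $\tilde c_x$ onto the occupied modes. The $j$th difference of $\tilde c_x$ has norm at most $Ck^{j+1/2}$. Taylor expansion and $\tilde c_x^2=0$ give, for sites in the chain with $|i|,|j|\le1/k$,

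$$
c_{x+j}c_{x+i}\Phi=(j-i)\,c_{x+1}c_x\Phi+O\big((i^2+j^2)k^3\big),\qquad\|c_{x+1}c_x\Phi\|\le Ck^2. \tag{S13}
$$

A superscript $F$ denotes expectations in $\Phi$. Equation (S13) and orthogonality of the sine modes give, for $R\le1/k$,

$$
\begin{aligned}
G_R^F&\le R^2G_1^F+CNR^3k^4,\\
G_1^F&=\frac2{L+1}\sum_{p<p'\le N}(1-\cos k_p\cos k_{p'})=\big(1+O(k^2)\big)\,\mathcal C .
\end{aligned}\tag{S14}
$$

We also have $cNk^3\le\mathcal C\le CNk^3$.

### Lower bound

Cover the chain by $O(N)$ overlapping intervals of length $O(1/k)$. Lemma 3 gives $\sum_{R\le1/k}G_R\le CN$, uniformly in $V$. Equation (4) gives $\sum_{R\le1/k}|G_R-G_R^F|=o(N)$ for fixed $V$.

Average (S12) over $\epsilon/k\le R\le2\epsilon/k$. With a small fixed $\epsilon$, the first estimate gives

$$
G_1\le Ch_1^2\,\mathcal C\qquad\text{for all }V\ge0. \tag{S15}
$$

Now use the second estimate and (S14), and let $\rho\to0$ and then $\epsilon\to0$. For fixed $V$ and $M$,

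$$
\frac{G_1}{h_1^2}+\mathcal S_M\le(1+o(1))\,\mathcal C . \tag{S16}
$$

The energy $E_N(V)$ is concave, and its derivative equals $G_1$ almost everywhere. Equation (S15) provides an integrable majorant, so Fatou's lemma and (S16) give

$$
E_N(\infty)-E_N(V)\le\Big(\int_V^\infty h_1(V')^2\,dV'+o(1)\Big)\mathcal C=\big(2h_1(V)+o(1)\big)\,\mathcal C .
$$

At $V=\infty$, the Hamiltonian is restricted to configurations with no adjacent occupied sites. If no site is multiply occupied, the shift $x_i\mapsto x_i-(i-1)$ of the ordered positions gives free fermions on $L-N+1$ sites. Their energy is $E^F+(2+o(1))\mathcal C$.

Multiply occupied sites are frozen at $V=\infty$. Placing $r$ particles on such sites costs at least $2r$ and lowers the energy of the others by at most $Crk^2$. They therefore do not occur in the ground state. We conclude that, for fixed $V\ge0$,

$$
E_N(V)\ge E^F+\big(2a(V)-o(1)\big)\,\mathcal C . \tag{S17}
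$$

### Upper bound

Let $V=0$, and assume first that $Lk^4\to0$. Following the strategy of [10,15], we correct the wave function of close pairs.

Fix $R\ge2$ and real numbers $u_0,\dots,u_R$. Let $Z_x$ act on the sites $x,\dots,x+R$ by

$$
Z_x|1_x1_{x+1}\rangle=\frac{e^{-i\theta/2}u_0}{\sqrt2}|2_x\rangle+\sum_{m=1}^Ru_m|1_x1_{x+m}\rangle,
$$

where unlisted sites of the window are empty. It annihilates all other configurations of the window. Put $Z=\sum_xZ_x$, summed over windows inside the chain, and $W=\sum_xW_x$. Since $K^F\Phi=E^F\Phi$, the trial state $\Psi=(1+Z)\Phi$ satisfies

$$
\langle\Psi,(K-E^F)\Psi\rangle=\big\langle\Phi,\big\{(1+Z^\dagger)W(1+Z)+Z^\dagger[K^F,Z]\big\}\Phi\big\rangle. \tag{S18}
$$

Expand this into products of at most three factors of the types $W_x$, $Z_x$, $Z_x^\dagger$ and $[K^F,Z_x]$. Each factor conserves the particle number in a window of length $O(R)$ and vanishes unless that window holds at least two particles. Group overlapping windows into clusters. Since $\Phi$ has no multiple occupation, all relevant operator norms are bounded.

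The probability that given sites are occupied in $\Phi$ is a principal minor of $\gamma$. Fischer's inequality bounds it by the product of the minors of its diagonal blocks. By (S13), each close pair contributes a factor $O(k^4)$, and each further particle contributes $O(k)$. This has three consequences:

- Terms with two or more clusters sum to $O((Lk^4)^2)=o(\mathcal C)$.
- Single clusters containing three or more particles contribute $O(Lk^5)=o(\mathcal C)$.
- Single clusters within $O(R)$ of a wall contribute $O(k^4)=o(\mathcal C)$.

The same counting gives $\|Z\Phi\|^2=O(Lk^4)$, so $\|\Psi\|\to1$.

It remains to evaluate single clusters holding exactly two particles. Let $|\sigma\rangle=\sum_{y<z}(z-y)|1_y1_z\rangle$. By (S13), the two-particle block of the reduced state on a cluster starting at $x$ is $\Gamma^F_{x,x+1}|\sigma\rangle\langle\sigma|+O(k^5)$, with $\sigma$ restricted to the cluster. Thus (S18) equals $\mathcal E\,G_1^F+o(\mathcal C)$, where $\mathcal E$ is the value per site of the same operator in the state $\sigma$ on $\mathbb Z$.

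We have $K^F\sigma=0$ and $K\sigma=-\sqrt2(1+e^{-i\theta})\sum_x|2_x\rangle$. With $u_m=0$ for $m>R$, this gives

$$
\mathcal E=\frac{4+U}{2}u_0^2-4\cos(\theta/2)\,u_0(1+u_1)+2u_1^2+2\sum_{m\ge1}(u_{m+1}-u_m)^2 .
$$

Choose $u_0=h_0$ and $u_m=-a(R-m)/(R-1)$ for $1\le m\le R$. Then $\mathcal E=2a+2a^2/(R-1)$. Letting $\rho\to0$ and then $R\to\infty$ proves

$$
E_N(0)\le E^F+\big(2a+o(1)\big)\,\mathcal C . \tag{S19}
$$

This covers $N\le2\rho^{-2}$. For larger $N$, divide the chain into boxes separated by single empty sites. Give each box $n\asymp\rho^{-2}$ particles and length $n/\rho+O(1)$, and use a product of the trial states above. Their energies add.

The Fermi energy of a box of $\ell$ sites is

$$
(\ell+1)\int_0^\rho(2-2\cos\pi z)\,dz+O(k^2),
$$

and the same formula holds for the whole chain. The division therefore costs $O(N\rho^4)=o(\mathcal C)$. The values of $\mathcal C$ for the boxes add up to $(1+o(1))\mathcal C$, so (S19) holds for all $N$. Together with (S17), this proves (6).

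### Pair amplitudes

Use the ground state at $V=0$ as a trial state for $V>0$. By (S17) and (S19), its pair count satisfies

$$
G_1\ge\frac{E_N(V)-E_N(0)}{V}\ge\frac{2a(V)-2a(0)-o(1)}{V}\,\mathcal C .
$$

Let $\rho\to0$ and then $V\to0$. Since $2a'(0)=h_1^2$, inequality (S16) is saturated at $V=0$. Hence $G_1=(h_1^2+o(1))\mathcal C$, and $\mathcal S_M=o(\mathcal C)$ for every fixed $M$.

By (S9) and $0\le1-t/2\le s$, the quantities $\|sf_1\|^2$, $\|f_{m+1}-f_m\|^2$ and $\|\phi_0-\tau\phi_1\|^2$ are all $o(\mathcal C)$. The second of these proves (7) for $m\ge1$. Finally, $|\tau(q)-\tau(0)|\le Cs$ and $\tau(0)h_1=h_0$, so the other two prove (7) for $m=0$. This completes the proof of Theorem 2. ∎
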